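\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Divisible codes with almost linear dual distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_q$ be a finite field of characteristic $p$. A linear code over $\F_q$ is $p^e$-divisible if $p^e$ divides the weight of each of its words. We determine the growth exponent of the largest dual distance of such a code: for fixed $q$ and $e$, this distance is $n^{1-o(1)}$ in length $n$. Even for binary triply even codes, the published constructions do not go beyond the exponent $1/2$. Any fixed number of Schur powers of our codes can be made to lie in the dual code. The proof rests on an interpolation theorem for polynomials whose exponents have missing $p$-adic digits. Witt vectors are then used to pass from Schur powers to weights.
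\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Let $q$ be a power of a prime $p$. We write $\N=\{1,2,\dots\}$, and $[a,b]$ for the set of integers between $a$ and $b$. A code of length $n$ is a subspace $C\subseteq\F_q^n$. Its dual distance $d^\perp(C)$ is the minimum distance of $C^\perp$, that is, the least number of linearly dependent coordinates of $C$. Its $t$-th Schur power $C^{*t}$ is the span of all coordinatewise products of $t$ codewords. The code is $\Delta$-divisible if $\Delta$ divides the Hamming weight $\wt(c)$ of every $c\in C$.

Ward \cite{Ward} showed that a divisor prime to $p$ can only come from repeated coordinates. So only powers of $p$ are compatible with a dual distance larger than $2$. For $e\in\N$, put
\[
D_q(n,e):=\max\{d^\perp(C)\mid C\subseteq\F_q^n\text{ is $p^e$-divisible}\}.
\]
The problem is to find how fast $D_q(n,e)$ grows with $n$. For doubly even binary codes the answer is classical \cite{MST}.

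\begin{theorem}[MacWilliams--Sloane--Thompson]\label{mst}
There is a constant $c>0$ such that $D_2(n,2)\geq cn$ for all $n$ divisible by $8$.
\end{theorem}

For higher divisors, the standard examples come from the divisibility theorems of Ax \cite{Ax} and McEliece \cite{McEliece}.

\begin{theorem}[Ax--McEliece]\label{rm}
If $er<m$, then the binary Reed--Muller code of order $r$ and length $n=2^m$ is $2^e$-divisible. Its dual distance is $2^{r+1}$, and hence $D_2(n,e)\geq n^{1/e}$.
\end{theorem}

The gap between these two theorems has attracted attention in quantum computing. Puncturing an $8$-divisible (or triply even) binary code gives a quantum code with a transversal $T$ gate, whose distance is estimated through the dual distance; see \cite{HH,Wills}. Working with a weighted notion of divisibility, Haah \cite{Haah} reached the exponent $1/(e-1)$ for the quantum distance. Wills \cite{Wills} recently enlarged the known range of parameters for $e=3$, the largest distance exponent remaining $1/2$. San-Jos\'e \cite{SJ} then obtained asymptotically good quantum codes of this kind from function fields over an extension of $\F_2$. However, a quantum code may have a large distance while the classical code has dual words of bounded weight. To our knowledge, no lower bound for $D_2(n,3)$ with an exponent above $1/2$ has been published.

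The difficulty lies in the Schur powers. A binary $2^e$-divisible code has $C^{*e}\neq\F_2^n$ \cite{Ward2}, whereas the $e$-th power of a random code is the whole space once the dimension is a large multiple of $n^{1/e}$. Codes with a large dual distance and small powers are also needed in arithmetic secret sharing \cite{CCX,Ran}, and there they are taken from algebraic curves. For the $t$-th power, the usual estimates require a curve of genus $g$ with more than $2tg$ rational points. The Drinfeld--Vl\u{a}du\c{t} bound \cite{DV} rules this out for large $g$ unless $q$ is at least of order $t^2$. One can descend to a small field by concatenation, but a fixed redundant inner code creates dual words of bounded weight.

In this paper we show that the growth exponent is $1$, for every field and every divisor $p^e$.

\begin{theorem}\label{main}
Let $e,t\in\N$ and $0<\delta<1$. For every sufficiently large $n$, there is a $p^e$-divisible code $C\subseteq\F_q^n$ such that
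\[
d^\perp(C)\geq n^{1-\delta}\qquad\text{and}\qquad C^{*j}\subseteq C^\perp\ \text{ for all } j\in[1,t].
\]
In particular, $D_q(n,e)=n^{1-o(1)}$ as $n\to\infty$.
\end{theorem}

Thus $C,C^{*2},\dots,C^{*t}$ and $C^\perp$ all have minimum distance at least $n^{1-\delta}$. The theorem does not decide whether $D_q(n,e)$ is linear in $n$, and our codes are not explicit. The main step is the following statement, in which $t$ may be arbitrarily large compared with $p$.

\begin{theorem}\label{schur}
Let $t\in\N$ and $0<\delta<1$. There is a $\gamma>0$ such that, for every sufficiently large prime $m$, there is a code $C$ over $\F_p$ of length $n=p^m$ which contains the all-one word and satisfies
\[
d^\perp(C)>n^{1-\delta}\qquad\text{and}\qquad \dim C^{*t}\leq n^{1-\gamma}.
\]
\end{theorem}

For quantum codes, Theorem \ref{main} gives almost linear parameters without any use of degeneracy.

\begin{corollary}\label{quantum}
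Let $e\in\N$, $0<\delta<1$ and $k=\lceil n^{1-\delta}\rceil$. For every sufficiently large $n$, there is a CSS code encoding $k$ qubits into $n$ qubits with the following properties. Every Pauli error of weight in $[1,k-1]$ has a nonzero syndrome. Applying $\mathrm{diag}(1,\exp(2\pi i/2^e))$ to all physical qubits applies its inverse to all logical qubits.
\end{corollary}

We now describe the method. The codes are built from monomials $x^a$ on $\F_{p^m}$. The $m$ digits of $a$ lie on a circle, which the Frobenius map rotates, and we require the digits in certain gaps to vanish. If any $t$ rotated sets of gaps share an arc, then the $t$-th Schur power is small. Gaps of density $\varepsilon$ save about $\varepsilon^t m$ digits in this way. They also reduce the number of points at which we can interpolate, and a priori this costs $\varepsilon m$ digits. We prove that, for $m$ prime, the cost is only $O(\varepsilon^{t+1}m)$ digits. This is small enough to be repaired by random multipliers.

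Several ideas in the proof are borrowed. Counting zeros by intersecting a hypersurface with its conjugates is familiar from torsion points on curves \cite{BS}, and from the twisted Schwartz--Zippel lemma used for Suzuki groups in \cite{BGT}. Lemma \ref{petridis} is a linear form of the argument of Petridis \cite{Petridis}; see also \cite{Lecouvey}. The averaging in Theorem \ref{interp} follows the proof of Shearer's inequality \cite{CGFS}.

Section \ref{sect2} collects the tools that we need. The interpolation theorem is proved in Section \ref{sect3}, first for a few long gaps and then for many short gaps. The codes are constructed in Section \ref{sect4}, which ends with an example showing that the construction fails for even $m$.

\section{Prerequisites}\label{sect2}

Let $m\geq2$, let $\Omega=\F_{p^m}$, and let $K$ be its algebraic closure. We work in the algebra $K^\Omega$ of functions from $\Omega$ to $K$. For subspaces $U,U'$ of a commutative algebra, $UU'$ is the span of the products $uu'$, and $U^t$ is the $t$-fold product. For $Z\subseteq\Omega$, the space of restrictions to $Z$ is denoted by $U|_Z$.

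\subsection{Digit spaces}

Let $\T=\R/\Z$. All arcs of $\T$ are closed on the left and open on the right. We place the digit $i\in\Z/m\Z$ at the point $i/m\in\T$. For $A\subseteq\T$, define
\[
V(A):=\prod_{i/m\in A}\big\langle 1,x^{p^i},x^{2p^i},\dots,x^{(p-1)p^i}\big\rangle\subseteq K^\Omega .
\]
The empty product is the space of constants.

\begin{lemma}\label{digit}
The spaces $V(A)$ contain $1$ and increase with $A$. Moreover:
\begin{itemize}
\item[(i)] $V(A)V(B)=V(A\cup B)$ if $A\cap B=\emptyset$.
\item[(ii)] The map $f\mapsto f^p$ sends $V(A)$ onto $V(A+1/m)$.
\item[(iii)] If $A$ is an arc containing $\ell$ digits, then $\dim V(A)^t\leq tp^\ell$.
\item[(iv)] If $A$ is a disjoint union of at most $M$ arcs, then $V(A)^2\subseteq V(A)U$ for a space $U$ of dimension at most $2^M$.
\end{itemize}
\end{lemma}

\begin{proof}
Only (iii) and (iv) need a proof. If an arc $A$ contains the digits $a,\dots,a+\ell-1$, then $V(A)$ consists of the polynomials of degree less than $p^\ell$ in $y=x^{p^a}$. This gives (iii), and it gives $V(A)^2\subseteq V(A)\langle1,y^{p^\ell}\rangle$. Multiplying these inclusions over the arcs gives (iv).
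\end{proof}

\subsection{Products of subspaces}

\begin{lemma}\label{petridis}
Let $X,U,Y$ be finite dimensional subspaces of a commutative algebra, and let $\kappa>0$. Suppose that
\begin{equation}\label{minimal}
\dim XU-\dim X'U\leq\kappa(\dim X-\dim X')
\end{equation}
for every subspace $X'\subseteq X$. Then $\dim XUY\leq\kappa\dim XY$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_r$ be a basis of $Y$. Put $Y_i=\langle y_1,\dots,y_i\rangle$ and $X_i=\{f\in X\mid fy_i\in XY_{i-1}\}$. Then
\[
\dim XY_i-\dim XY_{i-1}=\dim X-\dim X_i.
\]
Since $X_iUy_i\subseteq XUY_{i-1}$, we also have
\[
\dim XUY_i-\dim XUY_{i-1}\leq\dim XU-\dim X_iU\leq\kappa(\dim X-\dim X_i).
\]
Now sum over $i$.
\end{proof}

\subsection{Witt vectors and zero sums}

We identify $\Z/p^e\Z$ with the ring of Witt vectors of length $e$ over $\F_p$. The integers $u=0,1$ correspond to the vectors $(u,0,\dots,0)$. We need the weighted homogeneity of the $r$-fold Witt addition, as recorded by Cao and Wan \cite[Lemma 2.3]{CW}, in the following special case.

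\begin{lemma}\label{witt}
For $j\geq0$, the $j$-th coordinate of the Witt sum of the vectors $(u_1,0,0,\dots),\dots,(u_r,0,0,\dots)$ is a homogeneous polynomial of degree $p^j$ in $u_1,\dots,u_r$ with integer coefficients.
\end{lemma}

We also use the Davenport constant of a $p$-group \cite{Olson}.

\begin{theorem}[Olson]\label{olson}
Every sequence of more than $r(p^e-1)$ elements of $(\Z/p^e\Z)^r$ has a nonempty subsequence with sum zero.
\end{theorem}

\section{Interpolation theorem for digit spaces}\label{sect3}

\subsection{For equally spaced digits}

Polynomials of degree $\Delta$ in $R$ variables can be made to vanish at about $\Delta^R/R!$ prescribed points. We show that, on $R$ equally spaced conjugates, they cannot have many more zeros than this.

\begin{theorem}\label{zeros}
Let $R\in\N$ be prime to $m$, and let $c\in\R$. Put $a_i=\lceil c+im/R\rceil$ for $i\in\Z$, and
\[
P(x):=(x^{p^{a_0}},\dots,x^{p^{a_{R-1}}})\qquad(x\in\Omega).
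\]
Let $\Delta\in\N$, and let $F\in K[X_0,\dots,X_{R-1}]$ be nonzero of degree at most $\Delta$. Then
\[
|\{x\in\Omega\mid F(P(x))=0\}|\leq(p\Delta)^R\big(1+2R\ln(p\Delta)\big).
\]
\end{theorem}

\begin{proof}
Since $a_{i+R}=a_i+m$, we may read the indices of the variables modulo $R$. Give the $i$-th variable the weight
\[
w_i:=p^{a_i-c-im/R}.
\]
Then $1\leq w_i<p$ and $w_{i+R}=w_i$. As $\gcd(m,R)=1$, the numbers $p^cw_0,\dots,p^cw_{R-1}$ are, in some order, nonzero rational multiples of $1,p^{1/R},\dots,p^{(R-1)/R}$. Hence they are linearly independent over $\Q$, and distinct monomials $Y^\alpha$ have distinct weights $w(\alpha)=\sum_i\alpha_iw_i$. For a nonzero polynomial $G$, we call the monomial of least weight in $G(P(x)+Y)$ the \emph{lowest monomial} of $G$ at $x$.

We first construct conjugates of a polynomial $G$. For $j\in[0,R-1]$, put
\[
s_j=\lceil jm/R\rceil,\qquad u_{ij}=s_j+a_i-a_{i+j}\in\{0,1\}.
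\]
Let $G^{[j]}$ be obtained from $G$ by raising the coefficients to the power $p^{s_j}$ and replacing each $X_i$ with $X_{i+j}^{p^{u_{ij}}}$. Then $\deg G^{[j]}\leq p\deg G$. Note that $(x^{p^{a_{i+j}}})^{p^{u_{ij}}}=(x^{p^{a_i}})^{p^{s_j}}$. So if $G(P(x)+Y)=\sum_\alpha g_\alpha Y^\alpha$, then
\begin{equation}\label{conj}
G^{[j]}(P(x)+Y)=\sum_\alpha g_\alpha^{p^{s_j}}\prod_iY_{i+j}^{p^{u_{ij}}\alpha_i}.
\end{equation}
In particular, $G^{[j]}$ vanishes at $P(x)$ whenever $G$ does. Since $p^{u_{ij}}w_{i+j}=p^{s_j-jm/R}w_i$, the substitution in \eqref{conj} multiplies all weights by the same factor. Thus, if the lowest monomial of $G$ at $x$ is a power of $Y_i$, then that of $G^{[j]}$ is a power of $Y_{i+j}$.

Define the Hasse derivatives by $F(X+Y)=\sum_\beta(\partial^\beta F)(X)Y^\beta$. Let $\ord(x)$ be the weight of the lowest monomial of $F$ at $x$. If $F(P(x))=0$, then $1\leq\ord(x)<p\Delta$. Put $\rho=1+1/R$. The zeros are then divided among at most $1+2R\ln(p\Delta)$ classes
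\[
Z_\nu:=\{x\in\Omega\mid\rho^\nu\leq\ord(x)<\rho^{\nu+1}\},\qquad\nu=0,1,\dots.
\]
Fix $\nu$, and let $\mathcal V\subseteq K^R$ be the common zero set of all $(\partial^\beta F)^{[j]}$ with $w(\beta)<\rho^\nu$ and $j\in[0,R-1]$. It contains $P(Z_\nu)$. We claim that $P(x)$ is an isolated point of $\mathcal V$ for every $x\in Z_\nu$.

Let $Y^\alpha$ be the lowest monomial of $F$ at $x$. Choose $i$ with $\alpha_iw_i\geq w(\alpha)/R$, and obtain $\beta$ from $\alpha$ by replacing $\alpha_i$ with $0$. Then $w(\beta)\leq(1-1/R)\rho^{\nu+1}<\rho^\nu$. Let $G=\partial^\beta F$. We have
\[
G(P(x)+Y)=\sum_{\alpha'}\binom{\alpha'+\beta}{\beta}(\partial^{\alpha'+\beta}F)(P(x))\,Y^{\alpha'}
\]
and $\binom{\alpha}{\beta}=1$. So the lowest monomial of $G$ at $x$ is $Y_i^{\alpha_i}$. Consequently every variable $Y_l$ has a power which is the lowest monomial of one of the polynomials $G^{[j]}$.

Suppose that $\mathcal V$ contains an irreducible curve through $P(x)$. Let $v$ be a valuation of its function field centered at $P(x)$, and regard $Y=X-P(x)$ as a tuple of functions on the curve. The values $v(Y_l)$ are positive and not all infinite. Choose $l$ for which $\lambda=v(Y_l)/w_l$ is least. Every monomial of weight $w$ has valuation at least $\lambda w$, with equality for the powers of $Y_l$. Take the $G^{[j]}$ whose lowest monomial is a power of $Y_l$. It has exactly one term of least valuation, so it does not vanish on the curve. This contradiction proves the claim.

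By B\'ezout's inequality, polynomials of degree at most $p\Delta$ in $R$ variables have at most $(p\Delta)^R$ isolated common zeros (apply \cite[Example 12.3.1]{Fulton} to $R$ general linear combinations of them). Since $P$ is injective, $|Z_\nu|\leq(p\Delta)^R$.
\end{proof}

\subsection{For a few long gaps}

For the rest of this section, fix $t\in\N$ and $0<\delta<1$, and put
\[
Q:=\lceil3/\delta\rceil,\qquad N:=Q^{t+1}.
\]
The $N$ arcs $B_\nu=[\nu/N,(\nu+1)/N)$ are called \emph{blocks}. A set $Z\subseteq\Omega$ is called \emph{small} if $1\leq|Z|\leq p^{(1-\delta)m}$. On a small set, any $t$ blocks of digits can be deleted at almost no cost.

\begin{proposition}\label{long}
There is a constant $c_0=c_0(p,t,\delta)\geq 1$ with the following property. If $m>Q^t$ is prime, $Z$ is small, and $T$ is a union of at most $t$ blocks, then
\[
\dim V(\T\setminus T)|_Z\geq\frac{|Z|}{c_0m}.
\]
\end{proposition}

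\begin{proof}
By Dirichlet's approximation theorem, there is an $R\in[1,Q^t]$ such that $R\theta$ is within $1/Q$ of an integer for the left endpoint $\theta$ of each block in $T$. Since $R/N\leq1/Q$, multiplication by $R$ maps $T$ into the arc $[-1/Q,2/Q)$. Hence $T$ misses the $R$ disjoint arcs
\[
\Big[\frac{i+2/Q}{R},\ \frac{i+1-1/Q}{R}\Big),\qquad i\in[0,R-1].
\]
We use Theorem \ref{zeros} with $c=2m/(QR)$, noting that $R$ is prime to $m$. Let $\ell=\lfloor(1-3/Q)m/R\rfloor$. The $i$-th arc contains the digits $a_i,\dots,a_i+\ell-1$. Therefore $F(P(x))$ lies in $V(\T\setminus T)$ whenever $\deg F<p^\ell$.

Put $\kappa=1+2Rm\ln p$, and let $\Delta\geq0$ be the largest integer with $\kappa(p\Delta)^R<|Z|$. Then $p\Delta<p^{(1-\delta)m/R}$, and so $\Delta<p^\ell$. No nonzero polynomial of degree at most $\Delta$ vanishes on $P(Z)$. This is clear for $\Delta=0$, and follows from Theorem \ref{zeros} otherwise. Thus
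\[
\dim V(\T\setminus T)|_Z\geq\binom{\Delta+R}{R}\geq\frac{(\Delta+1)^R}{R!}\geq\frac{|Z|}{\kappa\,p^RR!}.\qedhere
\]
\end{proof}

\subsection{For many short gaps}

Let $b\geq2t$ be an integer, and put
\[
L:=2tN,\qquad M:=Lb^t,\qquad\varepsilon:=2t/b,\qquad\sigma:=2/M.
\]
We fix $b$ so large that
\begin{equation}\label{choice}
(N\varepsilon)^{t+1}\leq\frac{\sigma}{8t}.
\end{equation}
This is possible because the two sides are constant multiples of $b^{-t-1}$ and $b^{-t}$ respectively. None of these parameters depends on $m$.

The $M$ arcs $[j/M,(j+1)/M)$ are called \emph{cells}. Let $\mathcal A$ be the family of all unions of cells. It contains the blocks, and it contains the set
\[
H_0:=\{\theta\in\T\mid\{Lb^i\theta\}<2/b\text{ for some }i\in[0,t-1]\},
\]
where $\{\cdot\}$ is the fractional part. The measure of $H_0$ is at most $\varepsilon$. We shift $H_0$ separately in each block. For $s=(s_\nu)\in(\Z/M\Z)^N$, let
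\[
H(s):=\bigcup_\nu\big(B_\nu\cap(H_0+s_\nu/M)\big)\in\mathcal A.
\]

\begin{lemma}\label{common}
Any $t$ sets of the form $H(s)+\tau$, with $s\in(\Z/M\Z)^N$ and $\tau\in\T$, contain a common arc of length $\sigma$.
\end{lemma}

\begin{proof}
Number the sets by $i\in[0,t-1]$. The translated blocks have at most $tN$ endpoints in all. So there is an arc $J_0$ of length $1/(tN)=2/L$ on which the $i$-th set agrees with a translate $H_0+\tau_i$, for each $i$.

Suppose that $J_i$ is an arc of length $2/(Lb^i)$, where $i<t$. Its first half contains a point $\theta$ with $Lb^i(\theta-\tau_i)\in\Z$. The arc $J_{i+1}$ of length $2/(Lb^{i+1})$ starting at $\theta$ lies in $J_i\cap(H_0+\tau_i)$. The arc $J_t$ is the required one.
\end{proof}

For nonempty $Z\subseteq\Omega$ and $A\in\mathcal A$, write
\[
h_Z(A):=\log_p\dim V(A)|_Z,
\]
so that $0\leq h_Z(A)\leq\log_p|Z|\leq m$. Put $\eta=\sigma/(32tM)$. We call $Z$ \emph{regular} if $h_{Z'}(A)\geq h_Z(A)-\eta m$ for all $A\in\mathcal A$ and all $Z'\subseteq Z$ with $|Z'|\geq|Z|/2$. On a regular set, $h_Z$ is almost submodular.

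\begin{lemma}\label{regular}
Let $Z\subseteq\Omega$ be nonempty.
\begin{itemize}
\item[(i)] $Z$ has a regular subset of size at least $2^{-2^M/\eta}|Z|$.
\item[(ii)] If $Z$ is regular and $A_0,A_1,A_2\in\mathcal A$ are pairwise disjoint, then
\[
h_Z(A_0\cup A_1\cup A_2)+h_Z(A_0)\leq h_Z(A_0\cup A_1)+h_Z(A_0\cup A_2)+\xi,
\]
where $\xi:=2\eta m+M+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $Z$ is not regular, we can pass to a subset of at least half the size and decrease $\sum_{A\in\mathcal A}h_Z(A)$ by more than $\eta m$. This sum lies between $0$ and $2^Mm$. So the process stops after at most $2^M/\eta$ steps.

(ii) Work in the algebra $K^Z$, with $U_i=V(A_i)|_Z$. Put
\[
\kappa=2p^{\eta m}\,\frac{\dim U_0U_1}{\dim U_0},
\]
and choose a subspace $X\subseteq U_0$ minimizing $\dim XU_1-\kappa\dim X$. Then \eqref{minimal} holds with $U=U_1$. Comparing $X$ with $U_0$, we also get
\[
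\dim U_0-\dim X\leq\kappa^{-1}\dim U_0U_1<p^{-\eta m}\dim U_0.
\]
Let $Z_0\subseteq Z$ be the set of common zeros of $X$. Then $\dim U_0|_{Z_0}\leq\dim U_0-\dim X$, so regularity forces $|Z_0|<|Z|/2$. Since $K$ is infinite, some $f\in X$ has no zero on $Z\setminus Z_0$. We now apply regularity to $Z\setminus Z_0$, then Lemma \ref{petridis} with $Y=U_0U_2$, and finally Lemma \ref{digit}(iv). This gives
\begin{align*}
p^{-\eta m}\dim U_0U_1U_2&\leq\dim(fU_0U_1U_2)\leq\dim(XU_1U_0U_2)\\
&\leq\kappa\dim(U_0^2U_2)\leq2^M\kappa\dim U_0U_2.
\end{align*}
Taking logarithms and using Lemma \ref{digit}(i), we obtain the assertion.
\end{proof}

We can now prove the interpolation theorem. The point is that the loss is only a small fraction of the $\sigma m$ digits provided by Lemma \ref{common}.

\begin{theorem}\label{interp}
Let $m$ be a sufficiently large prime. For every small $Z\subseteq\Omega$, there is an $s\in(\Z/M\Z)^N$ such that
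\[
\dim V(\T\setminus H(s))|_Z\geq p^{-\sigma m/(4t)}|Z|.
\]
\end{theorem}

\begin{proof}
Choose a regular $Z'\subseteq Z$ by Lemma \ref{regular}(i). For $H\in\mathcal A$, define the loss
\[
\phi(H):=\log_p|Z'|-h_{Z'}(\T\setminus H).
\]
It increases with $H$ and lies between $0$ and $m$. Apply Lemma \ref{regular}(ii) to the sets $\T\setminus(H\cup H')$, $H\setminus H'$ and $H'\setminus H$. We get
\begin{equation}\label{super}
\phi(H)+\phi(H')\leq\phi(H\cup H')+\phi(H\cap H')+\xi.
\end{equation}

Let $B$ be a block, with cells $I_1,\dots,I_r$, where $r=M/N$. Let $A\in\mathcal A$ be disjoint from $B$. Put $A_j=A\cup I_1\cup\dots\cup I_j$ and $d_j=\phi(A_j)-\phi(A_{j-1})\geq0$. Let $H\subseteq B$ be a union of cells. If $I_j\subseteq H$, then \eqref{super}, applied to $A\cup(H\cap A_j)$ and $A_{j-1}$, gives
\[
\phi\big(A\cup(H\cap A_j)\big)-\phi\big(A\cup(H\cap A_{j-1})\big)\leq d_j+\xi.
\]
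Summing over these $j$, we find that $\phi(A\cup H)\leq\phi(A)+\sum_{I_j\subseteq H}d_j+r\xi$. Hence, if $H$ is random and contains each cell with probability at most $\varepsilon$, then
\begin{equation}\label{shearer}
\E\,\phi(A\cup H)\leq(1-\varepsilon)\phi(A)+\varepsilon\phi(A\cup B)+r\xi.
\end{equation}

Now choose $s$ uniformly at random. The sets $H(s)\cap B_\nu$ are independent, and each cell lies in $H(s)$ with probability at most $\varepsilon$. Let $T$ be a random union of blocks, which includes each block independently with probability $\varepsilon$. By \eqref{shearer}, we can replace $H(s)\cap B_\nu$ with $T\cap B_\nu$, one block at a time. This yields
\[
\E\,\phi(H(s))\leq\E\,\phi(T)+M\xi.
\]
If $T$ has at most $t$ blocks, then $\phi(T)\leq\log_p(c_0m)$ by Proposition \ref{long}. The probability that $T$ has more than $t$ blocks is at most $(N\varepsilon)^{t+1}$. By \eqref{choice} and the choice of $\eta$, some $s$ therefore satisfies
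\[
\phi(H(s))\leq\log_p(c_0m)+\frac{\sigma m}{8t}+\frac{\sigma m}{16t}+M(M+1).
\]
For this $s$,
\[
\log_p|Z|-h_Z(\T\setminus H(s))\leq\phi(H(s))+2^M/\eta\leq\frac{\sigma m}{4t},
\]
provided that $m$ is large in terms of $p$, $t$ and $\delta$.
\end{proof}

\section{Dual distance theorem for linear codes}\label{sect4}

\subsection{For codes with small Schur powers}

\begin{proof}[Proof of Theorem \ref{schur}]
We keep the notation of Section \ref{sect3}, and put $\gamma=\sigma/2$. Let
\[
W:=\sum_{s\in(\Z/M\Z)^N}\ \sum_{j=0}^{m-1}V\big(\T\setminus(H(s)+j/m)\big)\subseteq K^\Omega.
\]
By Lemma \ref{common}, any $t$ of the summands lie in one space $V(A)$, where $A$ is an arc of length $1-\sigma$. Lemma \ref{digit}(iii) gives
\begin{equation}\label{power}
\dim W^t\leq(M^Nm)^t\,t\,p^{(1-\sigma)m+1}.
\end{equation}
By Lemma \ref{digit}(ii), the map $f\mapsto f^p$ preserves $W$, so it fixes the reduced echelon basis of $W$. Thus $W$ is spanned by $W_0:=W\cap\F_p^\Omega$. The restrictions and powers of $W_0$ have the same dimensions over $\F_p$ as those of $W$ over $K$. Put $\Lambda=p^{\sigma m/(4t)}$. By Theorem \ref{interp},
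\begin{equation}\label{rank}
\dim W_0|_Z\geq|Z|/\Lambda\qquad\text{for every small }Z.
\end{equation}

Let $\mu=\lceil(m+3)\Lambda\rceil$. Choose $g_1,\dots,g_\mu\in\F_p^\Omega$ independently and uniformly at random, and set
\[
C:=W_0\,\langle1,g_1,\dots,g_\mu\rangle.
\]
This code contains $1$. By \eqref{power},
\[
\dim C^{*t}\leq(\mu+1)^t\dim W_0^t\leq p^{(1-3\sigma/4)m+O(\log m)}\leq p^{(1-\gamma)m}
\]
for large $m$.

Let $c\in\F_p^\Omega$ have a small support $Z$, of size $z$. The vectors $cg_1,\dots,cg_\mu$ are independent and uniform in $\F_p^Z$. If $c\in C^\perp$, then all of them are orthogonal to $W_0|_Z$. By \eqref{rank}, this has probability at most $p^{-\mu z/\Lambda}\leq p^{-(m+3)z}$. There are at most $p^{(m+1)z}$ vectors of weight $z$, and $\sum_{z\geq1}p^{-2z}<1$. So for some choice of the $g_i$, no word of $C^\perp$ has a small support. That is, $d^\perp(C)>p^{(1-\delta)m}$.
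\end{proof}

\subsection{For divisible codes}

Divisibility by $p^e$ is not a linear condition over $\F_p$. The Witt coordinates show that its cost is nevertheless bounded by the dimension of a Schur power.

\begin{proposition}\label{puncture}
Let $C_0\subseteq\F_p^\Omega$ be a code containing $1$. Let $r\geq(q-1)p^{e-1}$ and $D=\dim C_0^{*r}$. There is a set $S\subseteq\Omega$ with
\[
|\Omega\setminus S|\leq(e+1)(p^e-1)D
\]
such that $C=(\F_q\otimes C_0)|_S$ is $p^e$-divisible and $C^{*j}\subseteq C^\perp$ for all $j\in[1,r-1]$.
\end{proposition}

\begin{proof}
The Schur powers of $C_0$ increase, because $1\in C_0$. For $c\in\F_q\otimes C_0$, the indicator function of the support of $c$ is $u=c^{q-1}$. It lies in $\F_q\otimes C_0^{*(q-1)}$ and takes values in $\F_p$, so it lies in $C_0^{*(q-1)}$.

Regard these indicator functions as taking values in $\Z/p^e\Z$, and let $G_1\subseteq(\Z/p^e\Z)^\Omega$ be the group that they generate. Every element of $G_1$ is a pointwise Witt sum of vectors $(u,0,\dots,0)$ with $u\in C_0^{*(q-1)}$. By Lemma \ref{witt}, its $j$-th Witt coordinate lies in
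\[
C_0^{*(q-1)p^j}\subseteq C_0^{*r},\qquad j\in[0,e-1].
\]
Hence $|G_1|\leq p^{eD}$. Let $G=G_1+p^{e-1}C_0^{*r}$. This group has order at most $p^{(e+1)D}$, so it has generators $f_1,\dots,f_l$ with $l\leq(e+1)D$.

Choose a largest set $S\subseteq\Omega$ on which each $f_i$ has sum zero. The vectors $(f_1(x),\dots,f_l(x))$ with $x\notin S$ have no nonempty subsequence with sum zero. By Theorem \ref{olson}, $|\Omega\setminus S|\leq l(p^e-1)$. Every element of $G$ has sum zero on $S$. For the indicator functions, this says that $C$ is $p^e$-divisible. For $p^{e-1}C_0^{*r}$, it says that every product of at most $r$ words of $C$ has coordinate sum zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta'=\delta/3$ and $r=\max\{t+1,(q-1)p^{e-1}\}$. Let $m$ be the largest prime with $p^{(1+2\delta')m}\leq n$. By the prime number theorem,
\begin{equation}\label{pnt}
m=(1+o(1))\frac{\log_pn}{1+2\delta'}.
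\end{equation}
Take $C_0$ from Theorem \ref{schur}, with $r$ and $\delta'$ in place of $t$ and $\delta$. Proposition \ref{puncture} gives a $p^e$-divisible code $C_1$ over $\F_q$ whose first $t$ Schur powers lie in its dual. For large $n$, its length $n_1$ satisfies $p^m/2\leq n_1\leq p^m$. Let $d=\lfloor p^{(1-\delta')m}/2\rfloor$. Any $2d$ coordinates of $C_1$ are linearly independent, since this holds for $C_0$.

It remains to adjust the length. Shortening $C_1$ at $j\in[0,d]$ coordinates gives a code of length $n_1-j$ in which any $d$ coordinates are independent. Direct sums of $l$ such codes have dual distance greater than $d$, and they realize every length in $[l(n_1-d),ln_1]$. Both operations preserve divisibility and the inclusions of the Schur powers in the dual. Take $l=\lceil n/n_1\rceil$. For large $n$ we have $n\geq n_1^2/d$, so $ld\geq n_1$ and the length $n$ occurs. Finally, \eqref{pnt} gives
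\[
d=n^{(1-\delta')/(1+2\delta')-o(1)}\geq n^{1-\delta}.\qedhere
\]
\end{proof}

The passage to quantum codes is the usual puncturing construction \cite{HH,Wills}.

\begin{proof}[Proof of Corollary \ref{quantum}]
By Theorem \ref{main}, there is a binary $2^e$-divisible code $C\subseteq C^\perp$ of length $k+n$ with $d^\perp(C)\geq2k$. Let $C_1$ and $C_0$ be obtained from $C$ by puncturing and by shortening the first $k$ coordinates, respectively. These coordinates are independent, and the puncturing is injective, so $\dim C_1/C_0=k$. Take the CSS code with $X$-stabilizers $C_0$ and $Z$-stabilizers $C_1^\perp$.

The code $C_0^\perp$ is the puncturing of $C^\perp$. So it contains $C_1$ and has minimum distance at least $k$. A Pauli error $X(a)Z(a')$ with zero syndrome has $a\in C_1$ and $a'\in C_0^\perp$, which proves the first property. The logical basis state indexed by $u\in\F_2^k$ is proportional to $\sum_{(u,v)\in C}|v\rangle$. Every $v$ in this sum has $\wt(v)\equiv-\wt(u)\pmod{2^e}$, which proves the second.
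\end{proof}

The primality of $m$ was used only to ensure that $\gcd(R,m)=1$ in Proposition \ref{long}. Some condition of this kind is necessary.

\begin{example}
Let $m$ be even, and let $Z=\F_{p^{m/2}}$. For $R=2$ and $c=0$, the polynomial $X_1-X_0$ vanishes on $P(Z)$. So the bound of Theorem \ref{zeros} fails for large $m$.

Now let $t\geq2$ and $\delta\leq1/2$, so that $Z$ is small. On $Z$ the digits $i$ and $i+m/2$ give the same functions. By Lemma \ref{common}, every $H(s)$ contains two opposite arcs of length $\sigma$. Hence $V(\T\setminus H(s))|_Z\subseteq V(A)^2|_Z$ for an arc $A$ of length $1/2-\sigma$, and
\[
\dim V(\T\setminus H(s))|_Z\leq2p^{1-\sigma m}|Z|.
\]
Thus Theorem \ref{interp} fails as well: the subfield uses up the whole saving in \eqref{power}.
\end{example}

\end{document}
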